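\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cT{\mathcal{T}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fD{\mathfrak{D}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\Db{\mathrm{D}^b}
\newcommand\NC{\mathrm{NC}}
\newcommand\tw[1]{\cO\langle #1\rangle}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\Hom{Hom}
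\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Cone{Cone}
\DeclareMathOperator\coker{coker}

\title[Periodic decompositions and noncrossing partitions]{Periodic decompositions of root stacks and noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodzenta and Donovan found a $2n$-periodic semiorthogonal decomposition for the $n$th root stack of a scheme $X$ along a divisor $D$. We classify all $X$-linear decompositions of this stack, for any connected noetherian $X$, and find their exact periods, which all divide $2n$. For connected $D$ the components form the lattice of noncrossing partitions of type $B_n$, and the maximal decompositions form one braid group orbit of size $n^n$. For smooth projective $X$ and smooth $D$ we then remove the linearity assumption in two situations. Every periodic decomposition is on our list if $\pm(nK_X+(n-1)D)$ is ample, and every decomposition is on it if $K_X$ and $K_D$ have finite base loci. A quasi-projective example shows that indecomposability of $\Db(X)$ and $\Db(D)$ alone does not force periodicity.
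\end{abstract}
\maketitle

\section{Introduction}

Let $p\colon\fX=\sqrt[n]{X/D}\to X$ be the $n$th root stack of a scheme $X$ along an effective Cartier divisor $D$. A.~Bodzenta and W.~Donovan~\cite{BD} proved that the subcategory $p^*\Db(X)$ of $\Db(\fX)$ returns to itself after taking orthogonals $2n$ times. In this paper we determine all semiorthogonal decompositions of $\Db(\fX)$ which are linear over $X$, and how they mutate. The answer is governed by the Coxeter group of type $B_n$, whose Coxeter number is $2n$. We then give conditions under which there are no further periodic decompositions.

\subsection{Root stacks and periodicity}

The category $\Db(\fX)$ has a \emph{standard decomposition} into one copy of $\Db(X)$ and $n-1$ copies of $\Db(D)$. This is due to A.~Ishii and K.~Ueda~\cite{IU} in the smooth case, and was extended in \cite{BD} and by Y.~Zhao~\cite{Zha}. The version for perfect complexes is due to D.~Bergh, V.~Lunts and O.~Schn\"urer~\cite{BLS}.

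The \emph{right dual} of a decomposition $\langle\cA,\cB\rangle$ is the decomposition $\langle\cB,{}^\perp\cB\rangle$, when this exists. A decomposition is \emph{$N$-periodic} if its $N$th right dual exists and equals it. Four-periodic decompositions correspond to spherical functors by D.~Halpern-Leistner and I.~Shipman~\cite{HLS}, and $N$-periodic ones to $N$-spherical functors by T.~Dyckerhoff, M.~Kapranov and V.~Schechtman~\cite{DKS}.

Recently S.~Garg, R.~Li and Y.~Okitani~\cite{GLO} extended the theorem of \cite{BD} to stacks in characteristic zero, and related it to the periodicity of the relative Waldhausen construction \cite[Theorem~5.4.2]{DKS}. They also constructed a $2n$-periodic embedding of $\Db(\sqrt[m]{X/D})$ for each $m<n$ coprime to $n$. T.~Baumann~\cite{Bau} proved an analogue of the theorem of \cite{BD} for hereditary orders. These results concern particular decompositions, all linear over the base.

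\subsection{Subcategories and noncrossing partitions}

Noncrossing partitions classify thick subcategories for Dynkin quivers, by C.~Ingalls and H.~Thomas~\cite{IT}. B.~Antieau and G.~Stevenson~\cite{AS} extended this to noetherian coefficient rings by working one residue field at a time, as we shall also do. The thick subcategories of a tube of rank $n$ were classified by N.~Dichev~\cite{Dic} and H.~Krause~\cite{Kra}, the latter in terms of V.~Reiner's noncrossing partitions of type $B_n$~\cite{Rei}. See also \cite{IS,Che}. Admissible subcategories on smooth projective orbifold curves were described by A.~Elagin~\cite{Ela}. For $X$ a smooth projective curve and $D$ reduced, our classification is essentially contained in these works.

We allow $X$ to have any dimension, singularities and characteristic, and $D$ to be nonreduced. The main step, Proposition~\ref{prop.key}, transfers semiorthogonality from $\fX$ to a tube attached to each point of $D$.

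\subsection{Results}

Let $X$ be a connected noetherian scheme, let $D\neq\emptyset$ have connected components $D_1,\dots,D_r$, and take $n\geq2$. Write $\cT$ for either $\Db(\fX)$ or $\Perf(\fX)$. A decomposition of $\cT$ is \emph{linear} if its components are preserved by tensoring with $p^*\Perf(X)$. We do not assume that the components are admissible.

Let $\NC_n$ be the lattice of noncrossing partitions of $\ZZ$ invariant under translation by $n$. This is a model for the lattice of type $B_n$. Write $K$ for the Kreweras complement, and $\NC_n(D)$ for the poset of tuples $\pi\in(\NC_n)^r$ in which either every entry has an infinite block, or none does. Definition~\ref{def.T} attaches to each $\pi$ an explicit subcategory $\cT_\pi$.

\begin{theorem}[Theorem~\ref{thm.class}]
The two-term linear semiorthogonal decompositions of $\cT$ are exactly
\[\cT=\langle\cT_\pi,\cT_{K\pi}\rangle,\qquad\pi\in\NC_n(D).\]
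Moreover $\cT_\pi\subset\cT_{\pi'}$ if and only if $\pi\leq\pi'$.
\end{theorem}

This leads to our main theorem, where $\mu$ is the M\"obius function.

\begin{theorem}[Theorem~\ref{thm.period}]
Every two-term linear semiorthogonal decomposition of $\cT$ is $2n$-periodic. The minimal periods which occur are the numbers $2d$ for $d\mid n$, and exactly
\[2\sum_{e\mid d}\mu(d/e)\binom{2e-1}{e}^{r}\]
of these decompositions have minimal period $2d$. The decomposition of \cite{BD} has minimal period $2n$.
\end{theorem}

Periodicity says that an orbit of the braid group on two strands is finite. The same holds with any number of strands.

\begin{corollary}[Corollary~\ref{cor.braid}]
Every linear decomposition of $\cT$ has admissible components and a finite orbit under mutations. If $D$ is connected, the orbit of the standard decomposition has exactly $n^n$ elements, and every linear decomposition is refined by one of them.
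\end{corollary}

We next drop linearity. Part (2) below builds on the method of K.~Kawatani and S.~Okawa~\cite{KO}. A new ingredient is needed, because all sections of the canonical bundle of $\fX$ vanish over $D$.

\begin{theorem}[Theorems~\ref{thm.ample} and~\ref{thm.base}]
Let $X$ be Gorenstein and projective over a field.
\begin{enumerate}
\item If $\omega_X^{n}((n-1)D)$ or its inverse is ample, then a two-term decomposition of $\Perf(\fX)$ is periodic if and only if it is linear.
\item If $\omega_X$ and $\omega_D$ have finite base loci, then every semiorthogonal decomposition of $\Perf(\fX)$ is linear.
\end{enumerate}
\end{theorem}

For instance, for a smooth curve of positive genus on a K3 surface, $\Db(\fX)$ has exactly $\binom{2n}{n}$ admissible subcategories, and all are $2n$-periodic.

One might hope that the conclusion of (2) holds whenever $\Db(X)$ and $\Db(D)$ are semiorthogonally indecomposable. This is false.

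\begin{proposition}[Proposition~\ref{prop.example}]
There is a smooth quasi-projective threefold $X$ with a smooth connected divisor $D$ such that $\Db(X)$ and $\Db(D)$ are indecomposable, while $\Db(\fX)$ has an exceptional object. For $n\geq3$ the resulting decomposition is not periodic.
\end{proposition}

We do not know whether such an example exists with $X$ projective.

\subsection*{Notation}
We keep $X$, $D$, $r$ and $n$ as above. The symbol $\cT(-)$ means either $\Db(-)$, the bounded coherent derived category, or $\Perf(-)$, with the same choice throughout. Functors are derived. Supports of objects on $\fX$ are viewed as subsets of $X$. In a decomposition $\langle\cA,\cB\rangle$ we have $\Hom(\cB,\cA)=0$, and components may be zero. Intervals such as $[a,b)$ are intervals of integers.

\section{Root stacks and noncrossing partitions}

We explain how an object on the root stack determines a noncrossing partition at each point of the divisor.

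\subsection{Sheaves on root stacks}

Let $i\colon\fD\to\fX$ be the tautological divisor, with $n\fD=p^*D$, and let $q\colon\fD\to D$ be the projection, a $\mu_n$-gerbe. We put $\tw{a}=\cO(-a\fD)$, which agrees with the notation of \cite{BD}.

Over an affine open $\operatorname{Spec}R$ where $D=\{f=0\}$, quasi-coherent sheaves on $\fX$ are $\ZZ/n$-graded modules over
\[S=R[z]/(z^n-f),\qquad\deg z=1.\]
Here $\tw a$ is free on a generator of degree $a$, and $p_*$ takes the part of degree zero. For $E,F\in\cT$ and $a\in\ZZ$ set
\[\cH(F,E)=p_*R\mathcal{H}om(F,E),\qquad E_a=\cH(\tw a,E)\in\cT(X).\]
Locally $E_a$ is the part of degree $a$. We have $E_{a+n}=E_a(D)$, and for $a\leq b$ there are maps $z^{b-a}\colon E_a\to E_b$, invertible away from $D$. For sheaves this is the parabolic description, see \cite{BV}.

For $a<b\leq a+n$ the sheaf $M_{ab}=\tw a/\tw b$ is annihilated by the ideal of $D$ and is flat over $D$. It is also perfect on $\fX$, so we obtain a functor
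\[\Phi_{ab}=M_{ab}\otimes_{\cO_D}-\colon\cT(D)\to\cT.\]
The object $\Phi_{ab}V$ has $V$ in the degrees $[a,b)$, joined by identity maps, and zero in the degrees $[b,a+n)$. It is an iterated extension of the objects $\Phi_{j,j+1}V=i_*q^*V\otimes\tw j$ for $j\in[a,b)$. Let $\Psi_{ab}E$ be $\cH(M_{ab},E)$, regarded as a complex of $\cO_D$-modules through $M_{ab}$. Then
\begin{equation}\label{eq.adj}
\begin{gathered}
\RHom(\Phi_{ab}V,E)\simeq\RHom_D(V,\Psi_{ab}E),\\
\Psi_{ab}E\simeq\Cone(E_a\to E_b)[-1]\quad\text{as a complex on $X$}.
\end{gathered}
\end{equation}

Complexes on $\fD$ split according to their $\mu_n$-weights. Hence there is a functorial triangle
\begin{equation}\label{eq.tri}
E\otimes\tw1\xrightarrow{\ z\ }E\xrightarrow{\ u\ }i_*i^*E\xrightarrow{\ \partial\ }E\otimes\tw1[1]
\end{equation}
in which $i_*i^*E=\bigoplus_{j=0}^{n-1}\Phi_{j,j+1}V_j$ for some $V_j\in\cT(D)$. We recall the following part of the standard decomposition.

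\begin{lemma}\label{lem.gen}
The categories $p^*\cT(X)$ and $\Phi_{j,j+1}\cT(D)$, for $j\in\ZZ$, generate $\cT$ as a triangulated category.
\end{lemma}
\begin{proof}
Replacing $E$ by the cone of $p^*p_*E\to E$, we may assume $E_0=0$. If $E_0=\dots=E_{j-1}=0$ with $j<n$, then the map $E\to\Phi_{j,j+1}V_j$ from \eqref{eq.tri} is invertible in degrees $0,\dots,j$, and we replace $E$ by its cone. After $n-1$ steps we reach zero.
\end{proof}

\subsection{Noncrossing partitions}

A partition $\pi$ of $\ZZ$ is \emph{noncrossing} if $a<b<c<d$, $a\sim_\pi c$ and $b\sim_\pi d$ imply $a\sim_\pi b$. Let $\NC_n$ be the set of noncrossing partitions with $\pi+n=\pi$. We write $\pi\leq\tau$ if $\pi$ refines $\tau$. The meet $\wedge$ is the common refinement, and the least element $\hat0$ is the partition into singletons.

A block of diameter at least $n$ meets or crosses its translate by $n$, and so equals it. Two distinct such blocks would cross. Thus all blocks have diameter less than $n$, apart from at most one infinite block. Borrowing the terminology of \cite{Ela}, we call $\pi$ \emph{big} if it has an infinite block and \emph{small} otherwise.

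Reduction modulo $2n$ identifies $\NC_n$ with the lattice of centrally symmetric noncrossing partitions of a $2n$-gon. By \cite{Rei} this lattice is graded of rank $n$, and has $\binom{2n}n$ elements and $n^n$ maximal chains.

An \emph{arc} of $\pi$ is an interval $[a,b)$ with $a<b\leq a+n$ and $a\sim_\pi b$. Such pairs $a,b$ generate the relation $\sim_\pi$. An interval \emph{separates} two integers if it contains exactly one of them.

\begin{definition}
The \emph{Kreweras complement} $K\pi\in\NC_n$ is the partition in which $c\sim d$ if no arc of $\pi$ separates $c$ and $d$. For $c<d$ this says that $(c,d]$ is a union of blocks of $\pi$.
\end{definition}

The following properties are standard. We check them in our conventions.

\begin{lemma}\label{lem.K}
Take $\pi,\tau\in\NC_n$.
\begin{enumerate}
\item If $a<b$ are consecutive elements of a block of $\pi$, then $a\sim_{K\pi}b-1$.
\item We have $K^2\pi=\pi-1$. In particular $K$ is an anti-automorphism of $\NC_n$.
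\item Exactly one of $\pi$ and $K\pi$ is big.
\item If $\tau\geq\pi$ and $\tau\wedge K\pi=\hat0$, then $\tau=\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $\pi$ is noncrossing, $(a,b-1]$ is a union of blocks.

(2) For $a<b$ we must show that $a\sim_\pi b$ if and only if $[a,b)$ is a union of blocks of $K\pi$. The forward direction follows from the definition. Suppose $a\not\sim_\pi b$, and let $a'$ be the last element of the block of $a$ lying in $[a,b)$. If $a'$ has a successor $b'$ in its block, then $a'\sim_{K\pi}b'-1\geq b$. Otherwise the block is finite with minimum $m\leq a$, and $a'\sim_{K\pi}m-1$. In both cases $[a,b)$ is not a union of blocks of $K\pi$.

(3) If $\pi$ is big then no interval $(c,c+n]$ is a union of blocks, so $K\pi$ is small. If $\pi$ is small, let $m$ be the minimum of a block of largest diameter. No arc contains $m-1$, and so none contains $m-1+n$. These two integers are therefore equivalent in $K\pi$.

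(4) Suppose a block $\beta$ of $\tau$ is not a block of $\pi$. Then $\beta$ contains a finite block $\gamma$ of $\pi$ such that $\min\gamma$ has a predecessor $c$ in $\beta$. Take such a $\gamma$ of least diameter and let $d=\max\gamma$. By minimality $\beta\cap(c,d]=\gamma$, and the rest of $(c,d]$ is a union of blocks of $\tau$. So $c\sim d$ in both $\tau$ and $K\pi$, a contradiction.
\end{proof}

\subsection{The partition of an object}

\begin{definition}
For $x\in D$ and a class of objects $\cA\subset\cT$, let $\rho_x(\cA)$ be the partition of $\ZZ$ in which $c\leq d$ are equivalent if $E_c\to E_d$ is an isomorphism on stalks at $x$ for every $E\in\cA$.
\end{definition}

This is an equivalence relation by the two-out-of-three property of isomorphisms. If $a<b<c<d$ and both $E_a\to E_c$ and $E_b\to E_d$ are invertible at $x$, then so are $E_b\to E_c$ and $E_a\to E_b$. Hence $\rho_x(\cA)\in\NC_n$. By Nakayama's lemma
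\begin{equation}\label{eq.inf}
a\sim a+n\text{ in }\rho_x(\cA)\iff(E_a)_x=0\text{ for all }E\in\cA.
\end{equation}
Replacing $\cA$ by the triangulated subcategory it generates does not change $\rho_x(\cA)$. The sheaves $M_{j,j+1}$ show that $\rho_x(\cT)=\hat0$.

Now let $R=\cO_{X,x}$, with residue field $k$, and view $E$ as a complex of graded $S$-modules. The total cohomology
\[H_x(E)=H^\bullet(E\otimes_Rk)\]
is a graded module over $\Lambda=S\otimes_Rk=k[z]/(z^n)$, of finite dimension in each cohomological degree. So it is a direct sum of modules
\[k_{ab}=z^ak[z]/z^bk[z],\qquad a<b\leq a+n.\]
We call $[a,b)$ a \emph{bar} of $E$ at $x$ if $k_{ab}$ is a summand. The set of bars is invariant under translation by $n$. By Nakayama's lemma again, $E_c\to E_d$ is invertible at $x$ if and only if $z^{d-c}\colon H_x(E)_c\to H_x(E)_d$ is bijective. Testing this on each summand gives
\begin{equation}\label{eq.bars}
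c\sim d\text{ in }\rho_x(E)\iff\text{no bar of $E$ at $x$ separates $c$ and $d$}.
\end{equation}

\begin{proposition}\label{prop.key}
Take $E,F\in\cT$ and $x\in X$ with $\cH(F,E)_x=0$.
\begin{enumerate}
\item If $x\notin D$, then $E$ or $F$ vanishes at $x$.
\item If $x\in D$, then every bar of $F$ at $x$ is an arc of $\rho_x(E)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work over $R=\cO_{X,x}$. Recall that a nonzero bounded complex $C$ with finitely generated cohomology has finite depth, that is, $\RHom_R(k,C)\neq0$. Put
\[M=F\otimes_Rk,\qquad N=\RHom_R(k,E).\]
In case (1) the map $p$ is an isomorphism near $x$, and
\[\RHom_k(M,N)\simeq\RHom_R(k,\RHom_R(F,E))=0.\]
So $M$ or $N$ vanishes, which gives the claim.

In case (2), as $S$ is flat over $R$, we may view $M=F\otimes_S\Lambda$ and $N$ as the complexes of graded $\Lambda$-modules induced from $F$ and coinduced from $E$. Taking morphisms of degree zero for the $\ZZ/n$-grading, adjunction gives
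\[\RHom_\Lambda(M,N)\simeq\RHom_S(F\otimes_Rk,E)\simeq\RHom_R(k,\cH(F,E)_x)=0.\]

We now regard $\Lambda$ as a quotient of $k[z]$ instead of $S$. The element $z^n\in k[z]$ is a nonzerodivisor of degree zero, so there is a triangle $M[1]\to\Lambda\otimes_{k[z]}M\to M$ of complexes of graded $\Lambda$-modules. Therefore
\[\RHom_{k[z]}(M,N)\simeq\RHom_\Lambda(\Lambda\otimes_{k[z]}M,N)=0.\]

The category of $\ZZ/n$-graded $k[z]$-modules is hereditary. Hence over $k[z]$ the complex $M$, which may be unbounded, is the direct sum of its shifted cohomology modules. For a bar $[a,b)$ of $F$ we deduce that
\[0=\RHom_{k[z]}(k_{ab},N)[1]\simeq\Cone(N_a\to N_b)\simeq\RHom_R\big(k,\Cone(E_a\to E_b)\big).\]
So $E_a\to E_b$ is invertible at $x$.
\end{proof}

\section{Linear decompositions of the root stack}

We construct a decomposition for each partition, and then show that there are no others. Note that
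\[\RHom(p^*P\otimes F,E)\simeq\RHom(P,\cH(F,E))\]
for $P\in\Perf(X)$, and that perfect complexes generate the quasi-coherent derived category of $X$. So, as in \cite{Kuz}, a decomposition $\cT=\langle\cA,\cB\rangle$ is linear if and only if $\cH(\cB,\cA)=0$.

\subsection{Construction}

Recall that $\NC_n(D)$ consists of the tuples $\pi=(\pi_1,\dots,\pi_r)$ whose entries are all big or all small. We call $\pi$ big or small accordingly. The order, the translations and $K$ are defined entrywise.

\begin{definition}\label{def.T}
For $\pi\in\NC_n(D)$ let $\cT_\pi\subset\cT$ be the full subcategory of objects $E$ such that
\begin{itemize}
\item $\rho_x(E)\geq K\pi_\nu$ for all $\nu$ and all $x\in D_\nu$, and
\item if $\pi$ is small, then $E$ is supported on $D$.
\end{itemize}
\end{definition}

This subcategory is triangulated and linear. For big $\pi$, choose $a_\nu$ in the infinite block of $\pi_\nu$ and put $P_\pi=\cO(-\sum a_\nu\fD_\nu)$, where $\fD_\nu=q^{-1}(D_\nu)$.

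\begin{proposition}\label{prop.sod}
There is a semiorthogonal decomposition $\cT=\langle\cT_\pi,\cT_{K\pi}\rangle$. The category $\cT_\pi$ is generated by the $\Phi_{ab}\cT(D_\nu)$, for $[a,b)$ an arc of $\pi_\nu$, together with $p^*\cT(X)\otimes P_\pi$ if $\pi$ is big.
\end{proposition}
\begin{proof}
Let $\cG_\pi$ be the triangulated subcategory with these generators. For $E=\Phi_{ab}V$ the map $E_c\to E_d$ is invertible unless a translate of $[a,b)$ by a multiple of $n$ separates $c$ and $d$. Near $D_\nu$ the same holds for $E=p^*V\otimes P_\pi$, with the arc $[a_\nu,a_\nu+n)$. Hence $\cG_\pi\subset\cT_\pi$.

\smallskip
\emph{Semiorthogonality.} Take $E\in\cT_\pi$. For an arc $[a,b)$ of $K\pi_\nu$ the map $E_a\to E_b$ is invertible along $D_\nu$, so $\Hom(\Phi_{ab}\cT(D_\nu),E)=0$ by \eqref{eq.adj}. If $K\pi$ is big, then $\cH(P_{K\pi},E)$ vanishes along $D$ by \eqref{eq.inf}, and away from $D$ because $\pi$ is small. Thus $\Hom(\cG_{K\pi},\cT_\pi)=0$.

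\smallskip
\emph{Generation.} Let $\cG$ be generated by $\cG_\pi$ and $\cG_{K\pi}$. We claim that, for each arc $[a,b)$ of $\pi_\nu$ or of $K\pi_\nu$, the category $\cG$ contains $\Phi_{j,j+1}\cT(D_\nu)$ for all $j\in[a,b)$. We use induction on $b-a$, the case $b-a=1$ being clear. We may assume that $a$ and $b$ are consecutive in their block, as otherwise the arc splits into shorter ones. By Lemma~\ref{lem.K}(1) and (2), either $[a,b-1)$ is an arc of $K\pi_\nu$ or $[a+1,b)$ is an arc of $\pi_\nu$. So $\cG$ contains $\Phi_{ab}V$ and all but one of its factors $\Phi_{j,j+1}V$. It then contains the remaining factor, proving the claim.

One of $\pi_\nu$ and $K\pi_\nu$ has an arc of length $n$, so $\cG$ contains $i_*\cT(\fD)$. Therefore $E\in\cG$ if and only if $E(-\fD_\nu)\in\cG$. One of $\pi$ and $K\pi$ is big, so it follows that $\cG$ contains $p^*\cT(X)$. Now $\cG=\cT$ by Lemma~\ref{lem.gen}.

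\smallskip
We have shown that $\cT=\langle\cG_\pi,\cG_{K\pi}\rangle$. Hence $\cT_\pi\subset\cG_{K\pi}^\perp=\cG_\pi$, and so $\cT_\pi=\cG_\pi$ for every $\pi$.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm.class}
Every linear decomposition $\cT=\langle\cA,\cB\rangle$ equals $\langle\cT_\pi,\cT_{K\pi}\rangle$ for a unique $\pi\in\NC_n(D)$. We have $\cT_\pi\subset\cT_{\pi'}$ if and only if $\pi\leq\pi'$.
\end{theorem}
\begin{proof}
An arc $[a,b)$ of $\pi_\nu$ is a bar of $\Phi_{ab}\cO_{D_\nu}\in\cT_\pi$ at each $x\in D_\nu$. So $\rho_x(\cT_\pi)=K\pi_\nu$ by \eqref{eq.bars}. Together with Definition~\ref{def.T} this gives the last statement, and hence uniqueness.

For existence, put $\sigma_x=\rho_x(\cA)$ for $x\in D$. By Proposition~\ref{prop.key}, every bar at $x$ of an object of $\cB$ is an arc of $\sigma_x$. So \eqref{eq.bars} gives
\begin{equation}\label{eq.ineq}
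\rho_x(\cB)\geq K\sigma_x.
\end{equation}

\emph{Constancy along $D$.} Suppose that $y\in D$ specializes to $x$. A map invertible at $x$ is invertible at $y$. Hence $\sigma_y\geq\sigma_x$ and $\rho_y(\cB)\geq K\sigma_x$. Since $\cA$ and $\cB$ generate $\cT$, we get
\[\sigma_y\wedge K\sigma_x\leq\rho_y(\cA)\wedge\rho_y(\cB)=\rho_y(\cT)=\hat0.\]
Thus $\sigma_y=\sigma_x$ by Lemma~\ref{lem.K}(4). Any two points of a connected noetherian scheme are joined by a chain of specializations and generizations, so $\sigma_x$ takes a constant value $\sigma_\nu$ on $D_\nu$.

\smallskip
\emph{Supports.} Let $X_\cA$ be the set of $x\in X$ for which there is an $a$ with $(E_a)_x=0$ for all $E\in\cA$, and define $X_\cB$ likewise. Both sets are stable under generization. They cover $X-D$ by Proposition~\ref{prop.key}(1). They cover $D$ by \eqref{eq.inf}, \eqref{eq.ineq} and Lemma~\ref{lem.K}(3). If they met, they would share a generic point of $X$. Such a point lies outside $D$, so all objects of $\cT$ would vanish there, which is absurd.

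As $X$ is connected, one of the two sets is therefore $X$ and the other is empty. If $X_\cA=X$, then all $\sigma_\nu$ are big and $\cA$ is supported on $D$. If $X_\cB=X$, then all $\sigma_\nu$ are small and $\cB$ is supported on $D$. In both cases $(\sigma_1,\dots,\sigma_r)=K\pi$ for some $\pi\in\NC_n(D)$, and we have $\cA\subset\cT_\pi$ and $\cB\subset\cT_{K\pi}$. Both pairs are decompositions of $\cT$, so they coincide.
\end{proof}

\section{Periods and mutations}

We can now read off the main theorem.

\begin{theorem}\label{thm.period}
Every two-term linear decomposition of $\cT$ has admissible components and is $2n$-periodic. The minimal period of $\langle\cT_\pi,\cT_{K\pi}\rangle$ is $2d$, where $d$ is the least positive integer with $\pi+d=\pi$. Each divisor $d$ of $n$ occurs, for exactly
\[2\sum_{e\mid d}\mu(d/e)\binom{2e-1}{e}^{r}\]
decompositions. The decomposition with first component $p^*\cT(X)$ has $d=n$.
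\end{theorem}
\begin{proof}
By Theorem~\ref{thm.class} we need only consider $\langle\cT_\pi,\cT_{K\pi}\rangle$. Since $K$ is bijective, each $\cT_\pi$ occurs both as a first and as a second component, and so is admissible. The $N$th right dual is $\langle\cT_{K^N\pi},\cT_{K^{N+1}\pi}\rangle$, so $N$-periodicity means that $K^N\pi=\pi$. By Lemma~\ref{lem.K} this is impossible for odd $N$, while $K^{2e}\pi=\pi-e$. This determines the minimal period.

For $e\mid n$, the tuples invariant under translation by $e$ form $\NC_e(D)$. Exactly half of the $\binom{2e}e$ elements of $\NC_e$ are big, by Lemma~\ref{lem.K}(3), so $\NC_e(D)$ has $2\binom{2e-1}e^r$ elements. M\"obius inversion gives the count.

Finally, let each $\pi_\nu$ consist of the block $d\ZZ$ and singletons. The minimal period is then $2d$. For $d=n$ we have $\cT_\pi=p^*\cT(X)$ by Proposition~\ref{prop.sod}, because $\Phi_{0n}$ is pushforward to $X$ followed by $p^*$.
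\end{proof}

\begin{remark}
For smooth $X$ and $D$, the bound $2n$ for admissible linear decompositions can also be seen from the relative Serre functor, compare Section~\ref{sec.serre}. That argument gives neither the finiteness nor the count.
\end{remark}

We turn to decompositions with more components.

\begin{corollary}\label{cor.braid}
For each $m$ there are finitely many linear decompositions of $\cT$ with $m$ components. Their components are admissible, so the braid group on $m$ strands permutes them by mutations.

If $D$ is connected, every linear decomposition is refined by a linear decomposition with $n$ nonzero components. There are $n^n$ of the latter, and they form the orbit of the standard decomposition.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm.class}, linear decompositions $\langle\cA_1,\dots,\cA_m\rangle$ correspond to chains $\pi^0\leq\dots\leq\pi^m$ from the least to the greatest element of $\NC_n(D)$, where
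\[\langle\cA_1,\dots,\cA_j\rangle=\cT_{\pi^j},\qquad\cA_j=\cT_{\pi^j}\cap\cT_{K\pi^{j-1}}.\]
The category $\cA_j$ is right admissible in $\cT_{\pi^j}$ and left admissible in $\cT_{K\pi^{j-1}}$, hence admissible in $\cT$. Mutations preserve linearity, since spans and orthogonals do.

Now let $D$ be connected. The statement on refinement and the number $n^n$ follow from the description of maximal chains in $\NC_n$. For transitivity, let $W$ be the Coxeter group of type $B_n$, viewed as the group of permutations of $\ZZ/2n$ commuting with translation by $n$. Translation by $1$ is a Coxeter element $\mathbf c$. Reading blocks as increasing cycles identifies $\NC_n$ with the interval below $\mathbf c$ in the reflection length order, and $K$ with $w\mapsto w^{-1}\mathbf c$, see \cite{Bes,BW}.

Maximal chains $(w_j)$ then correspond to factorizations $\mathbf c=t_1\cdots t_n$ into reflections, with $t_j=w_{j-1}^{-1}w_j$. We have $t_j\leq w_j$ and $t_j\leq w_{j-1}^{-1}\mathbf c$, so $\cT_{t_j}\subset\cA_j$. Equality holds, as the decomposition has no proper linear refinement.

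The right mutation at $j$ moves $\cA_{j+1}$ to position $j$ and fixes the components in positions other than $j$ and $j+1$. Since the product of the reflections remains $\mathbf c$, it must act by
\[(t_j,t_{j+1})\mapsto(t_{j+1},\,t_{j+1}t_jt_{j+1}).\]
This is the Hurwitz action. It is transitive on the shortest reflection factorizations of a Coxeter element of a finite Coxeter group \cite[Proposition~1.6.1]{Bes}.
\end{proof}

\section{Decompositions without linearity}

In the first two subsections $X$ is Gorenstein and projective over a field, and $\cT=\Perf(\fX)$. This equals $\Db(\fX)$ when $X$ and $D$ are smooth.

\subsection{Periodic decompositions}\label{sec.serre}

Put
\[\omega=p^*\omega_X\otimes\tw{1-n}=p^*(\omega_X(D))\otimes\tw1,\qquad L=\omega_X^n((n-1)D),\]
so that $\omega^n=p^*L$. For perfect $E$ the pairing $E_0\otimes(E^\vee)_{n-1}\to(\cO_\fX)_{n-1}=\cO_X$ is perfect. Indeed, this may be checked locally on the generators $\tw a$, where it is the identity $z^j\cdot z^{n-1-j}=z^{n-1}$. Serre duality on $X$ then gives
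\begin{equation}\label{eq.serre}
\Hom(F,E)^*\simeq\Hom(E,F\otimes\omega[\dim X]).
\end{equation}

\begin{theorem}\label{thm.ample}
Suppose that $L$ or $L^{-1}$ is ample. Then a decomposition $\cT=\langle\cA,\cB\rangle$ is periodic if and only if it is linear. In particular, every periodic decomposition is $2n$-periodic.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm.period}. For the other, \eqref{eq.serre} gives ${}^\perp\cB=\cA\otimes\omega^{-1}$, so the second right dual is the twist by $\omega^{-1}$, as in \cite{BK}. An $N$-periodic decomposition is thus invariant under $\omega^{nN}=p^*L^N$. For $A\in\cA$ and $B\in\cB$ it follows that $\cH(B,A)\otimes L^{Nj}$ has no hypercohomology for any $j\in\ZZ$. By ampleness $\cH(B,A)=0$.
\end{proof}

\begin{remark}
Some assumption on $L$ is needed. For four points on $\mathbb P^1$ and $n=2$ the bundle $L$ is trivial. Every two-term decomposition is then $4$-periodic, including the nonlinear one given by the exceptional object $\cO_\fX$.
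\end{remark}

\subsection{Finite base loci}

Let $Z\subset X$ be the union of the base loci of $\omega_X$ and $\omega_D=\omega_X(D)|_D$. The next lemma replaces the sections of the canonical bundle used in \cite{KO}.

\begin{lemma}\label{lem.detect}
Take $F\in\cT$ and a point $x\notin Z$ in its support. Then there is a morphism $F\to F\otimes\omega$ or $F\to F\otimes\omega[1]$ whose localization at $x$ is nonzero.
\end{lemma}
\begin{proof}
Choose $s\in H^0(\omega_X)$ not vanishing at $x$, and consider $sz^{n-1}\colon F\to F\otimes\omega$. If $x\notin D$ this is invertible at $x$. If $x\in D$ and $F$ has a bar of length $n$, it is nonzero on $H_x(F)$. So we may assume that $x\in D$ and that $F$ has a bar $[a,b)$ with $b-a<n$.

Let $e$ be the projector of $i^*F$ onto its summand of degree $a$, and choose $s'\in H^0(\omega_D)$ not vanishing at $x$. With the notation of \eqref{eq.tri}, form the composition
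\[F\xrightarrow{\ u\ }i_*i^*F\xrightarrow{\ i_*(s'e)\ }i_*i^*F\otimes p^*(\omega_X(D))\xrightarrow{\ \partial\ }F\otimes\omega[1].\]
After localizing at $x$ this is $\partial\circ i_*e\circ u$, up to a unit. Suppose that it vanishes. Then $i_*e\circ u=u\circ\phi$ for an endomorphism $\phi$ of the localization of $F$, and so $i^*\phi=e$ by adjunction.

Write $H=H_x(F)$. The triangle \eqref{eq.tri} gives exact sequences
\[0\to\coker(H_{j-1}\xrightarrow{z}H_j)\to H_x(i_*i^*F)_j\to\ker(H_{j-1}\xrightarrow{z}H_j)\to0\]
compatible with $\phi$. On the middle term $\phi$ acts as $e$, that is, by $1$ for $j=a$ and by $0$ for $j=b$. Now the composition
\[k_{ab}\hookrightarrow H\xrightarrow{\ \phi\ }H\twoheadrightarrow k_{ab}\]
is a graded endomorphism of $k_{ab}$, hence a scalar. On the generator in degree $a$ this scalar is $1$, and on the socle in degree $b-1$ it is $0$. This is a contradiction.
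\end{proof}

\begin{theorem}\label{thm.base}
If $Z$ is finite, then every semiorthogonal decomposition of $\cT$ is linear. In particular, every two-term decomposition is $2n$-periodic.
\end{theorem}
\begin{proof}
Any component is an intersection of components of two-term decompositions, so it suffices to treat $\cT=\langle\cA,\cB\rangle$. Take $A_0\in\cA$, a closed point $x\in X$, and a perfect complex $Q$ on $X$ with support $\{x\}$. Decompose $E=A_0\otimes p^*Q$ as
\[B\to E\to A\xrightarrow{\ \delta\ }B[1],\qquad A\in\cA,\ B\in\cB.\]
For any morphism $\eta\colon B\to B\otimes\omega[j]$ we have $\eta[1]\circ\delta=0$, by \eqref{eq.serre} and semiorthogonality. But $\delta$ is invertible away from $x$, so $\eta$ vanishes there. By Lemma~\ref{lem.detect} the support of $B$ lies in the finite set $Z\cup\{x\}$.

The complex $\cH(B,A_0)$ thus has finite support and no hypercohomology, so it is zero. Hence $\cH(B,E)=\cH(B,A_0)\otimes Q=0$. This gives $\Hom(B,B)=\Hom(B,E)=0$, so $E\in\cA$.

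For any $B_0\in\cB$ the complex $\cH(B_0,A_0)\otimes Q$ now has no hypercohomology. It is supported at $x$, so it is zero, and therefore $\cH(B_0,A_0)_x=0$. As $x$ was arbitrary, the decomposition is linear.
\end{proof}

\subsection{Del Pezzo example}

We work over $\CC$. Let $Y$ be a del Pezzo surface of degree one, and let $\Gamma_j=\{f_j=0\}$ for $j=1,2$ be distinct smooth anticanonical curves. These are elliptic curves meeting transversally in a single point $y_0$. The bundle $\omega_Y^{-2}$ is globally generated. For a general section $g$ of it, set
\[\overline D=\{f_1f_2=tg\}\subset Y\times\mathbb A^1.\]
This surface is smooth and irreducible, being open in the blowup of $Y$ at four points. Its general fiber over $\mathbb A^1$ is a smooth curve of genus two, and its fiber over $0$ is $\Gamma_1\cup\Gamma_2$.

Let $U\subset\mathbb A^1$ consist of $0$ and the points with smooth fiber. Choose distinct nonzero $t_1,t_2\in U$, and irreducible ample curves $C_1,C_2\subset Y$ whose numerical classes are not proportional. Put
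\[X=(Y\times U)-\big(C_1\times\{t_1\}\cup C_2\times\{t_2\}\big),\qquad D=\overline D\cap X.\]
Identify $Y$ with the fiber over $0$. Define a coherent sheaf $F$ on $\fX$ by
\[F_0=\cO_Y,\qquad F_1=\dots=F_{n-1}=\cO_Y(\Gamma_1),\qquad F_n=\cO_Y(\Gamma_1+\Gamma_2)=F_0(D),\]
with $z$ acting by the inclusions. The idea of obtaining an exceptional object from the smoothing of a node comes from A.~Kuznetsov and E.~Shinder~\cite{KS}.

\begin{proposition}\label{prop.example}
The categories $\Db(X)$ and $\Db(D)$ have no nontrivial semiorthogonal decompositions. The sheaf $F$ is exceptional, and gives a decomposition $\Db(\fX)=\langle F^\perp,F\rangle$ which is not linear. For $n\geq3$ it is not periodic.
\end{proposition}
\begin{proof}
\emph{Acyclic complexes.} Suppose $E\in\Db(X)$ has no hypercohomology. The same then holds for its restriction to each fiber, which is a cone of an endomorphism of $E$. Such a restriction must vanish if its support is affine. In particular $E$ vanishes over $t_1$ and $t_2$.

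Let $W$ be the closure in $Y\times U$ of a component of the support dominating $U$. Its fiber over $t_j$ lies in $C_j$, so $W\neq Y\times U$. Nor is $W$ a divisor, as its class on a fiber would be a positive multiple of both $C_1$ and $C_2$. So all such $W$ are curves. If one existed, $E$ would have finite nonempty support on a general fiber, which is impossible. Hence $E$ is supported on finitely many projective fibers.

\smallskip
\emph{Indecomposability.} Let $V$ be $X$ or $D$, and suppose $\Db(V)=\langle\cA,\cB\rangle$. One component contains an object of full support. Dualizing if necessary, we assume it is $\cA$. Applying the above to the complexes $R\mathcal{H}om(B,A)$, we see that each $B\in\cB$ is supported on finitely many projective fibers. Take a vector bundle $G$ generating $\Db(V)$ as a thick subcategory, and decompose it as $B\to G\to A\xrightarrow{\delta}B[1]$. It suffices to show that $B=0$.

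If $V=X$, let $B_s$ be the translate of $B$ by $s\in\mathbb A^1$. As $B$ has proper support, semicontinuity gives $\RHom(B_s,A)=0$ for general $s$. For general $s$ the supports of $B_s$ and $B$ are also disjoint. So $\RHom(B_s,G)=0$, and $B=0$.

If $V=D$, Serre duality gives $\Hom(A,B\otimes\omega_D[1])=0$, since $B$ has proper support. So $\delta$ vanishes on the nonvanishing locus of any section of $\omega_D$. There $B$ is a summand of $G$ with nondense support, and hence is zero. Now $h^0(\omega)=2$ on every fiber of $\overline D$ over the affine curve $U$, so sections on these fibers extend. The only base point on these fibers is the node $y_0$. Thus $B$ has finite support. The acyclic complex $R\mathcal{H}om(B,A)$ has the same support, so $B=0$.

\smallskip
\emph{The exceptional object.} There is an exact sequence
\[0\to p^*\cO_Y\to F\to\Phi_{1n}\big(\cO_Y(\Gamma_1)|_{\Gamma_1}\big)\to0.\]
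We have $\RHom(p^*\cO_Y,F)=\RHom_X(\cO_Y,\cO_Y)=\CC\oplus\CC[-1]$. By \eqref{eq.adj}, the complex $\Psi_{1n}F[1]$ is a line bundle on $\Gamma_2$. The two curves meet transversally at one point of the smooth surface $D$, so $\RHom$ from the last term of the sequence to $F$ is $\CC[-2]$. Hence $\Hom(F,F)=\CC$, the groups $\Ext^j(F,F)$ vanish for $j>2$, and there is an exact sequence
\[0\to\Ext^1(F,F)\xrightarrow{\ p_*\ }\Ext^1_X(\cO_Y,\cO_Y)\to\CC\to\Ext^2(F,F)\to0.\]
As the second term is one-dimensional, it remains to show that $\Ext^1(F,F)=0$.

If not, there is a self-extension $\widetilde F$ of $F$ with $\widetilde F_0\simeq\cO_X/(t^2)$. Multiplication by $t$ on $\widetilde F$ induces an endomorphism of $F$. This is nonzero on $F_0$, and so is invertible. Each $\widetilde F_j$ is therefore a line bundle on $\{t^2=0\}$. The maps $\widetilde F_0\to\widetilde F_1\to\widetilde F_n$ then express a local equation of $D$, modulo $t^2$, as a product of two functions vanishing at $y_0$. This contradicts the smoothness of $D$.

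\smallskip
\emph{Periods.} Since $F$ has proper support on the smooth stack $\fX$, it generates an admissible subcategory, and \eqref{eq.serre} holds for $F$ and its twists. For a line bundle $P$ on $X$, the sheaf $F\otimes p^*P$ lies in this subcategory only if $P|_Y$ is trivial, as one sees by applying $p_*$. So the decomposition is not linear. If it were periodic then, as in the proof of Theorem~\ref{thm.ample}, it would be invariant under a nonzero power of $p^*L$. But $L|_Y=\omega_Y^{2-n}$ is ample for $n\geq3$.
\end{proof}

\end{document}
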